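# Completely entangled states, Classical realism, and the Dynamic group

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction. 1. Groups with a factor of higher rank. 2. GHZ state under nearly uniform measurements. 3. Spin systems. 4. Conclusion. References.

## Introduction

When all local observables are available, every entangled pure state of a finite system violates a Bell inequality [Gis91, GP92, PR92]. Klyachko [Kly02] proposed to treat both entanglement and classical realism relative to the *dynamic group* $G$, whose Lie algebra consists of the observables actually available. He calls a state *completely entangled* if all these observables have zero mean. Such states maximize the total variance, and are the minimal vectors of Geometric Invariant Theory.

Two statements connect this picture with hidden variables. His Theorem 2.3.6 says that an irreducible system of rank at least two has *some* state incompatible with classical realism. His Conjecture 2.5.6 says that *every* indecomposable completely entangled state of such a system is incompatible with it. We sharpen the theorem and decide the conjecture for every dynamic group.

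1. If $G$ has a simple factor of rank at least two, then one Bell type inequality is violated by **all** states, pure or mixed, and by the same amount (Theorem 1.3.1).
2. The remaining groups of rank at least two are locally $\mathrm{SU}(2)^N$, $N\ge2$. For every such $N$ and all sufficiently large spins there is a completely entangled, GIT stable state which is entangled across every cut and yet has an **exact** hidden variable model (Theorem 3.2.1).
3. Hence the conjecture holds for all irreducible systems with group $G$ precisely when $G$ is as in (1).

Thesis (2) means that Gisin's theorem fails for Stern–Gerlach measurements, even if all directions and all outcomes are used. Local models are known for mixed entangled states [Wer89], for quadrature measurements on the EPR state [Bell86], and for certain pure states of infinite-dimensional operator algebras [Liu26]. To our knowledge none was known for a pure entangled state of finitely many spins under all spin projections. The singlet, for example, has none for any spin [GM82].

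## 1. Groups with a factor of higher rank

### 1.1. Classical states

Throughout, $G$ is a compact connected semisimple group acting irreducibly on a finite-dimensional space $\mathbb H$. Its Lie algebra $\mathcal G$ is realized faithfully by Hermitian operators, the *observables*.

**1.1.1. Definition** [Kly02]. A state is *classical*, or compatible with classical realism, if for every finite family $X_l\in\mathcal G$ there are random variables $x_l\in\operatorname{Spec}X_l$ on one probability space such that every commuting subfamily has its quantum joint distribution.

Let $F$ be a function on $\prod_l\operatorname{Spec}X_l$, written as a sum of terms each of which involves only a commuting subfamily. Substitution of the operators gives an operator $F(X)$. A classical state $\rho$ then satisfies the *Bell type inequality*

$$F\ge0\ \Longrightarrow\ \operatorname{Tr}\rho F(X)\ge0.\tag{1.1}$$

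### 1.2. Valuations

Let $\mathcal S\subset\mathcal G$ be a simple ideal. A *valuation* is a function $v$ on $\mathcal S$ which is linear on every commutative subspace and satisfies $v(X)\in\operatorname{Spec}X$. It takes finitely many values on each conjugacy class.

**1.2.1. Proposition.** *If $\operatorname{rk}\mathcal S\ge2$, every valuation is zero.*

*Proof.* Two adjacent simple roots generate a subalgebra of type $A_2$, $B_2$ or $G_2$, and $G_2$ contains $A_2$. So $\mathcal S$ contains $\mathfrak{su}(3)$ or $\mathfrak{so}(5)$. It suffices to find in each of these an element $X_0\neq0$ on which all valuations vanish. Indeed, conjugates of valuations are valuations, so $v$ then vanishes on the whole conjugacy class of $X_0$. This class meets each Cartan subalgebra in an orbit of the Weyl group, which spans it because $\mathcal S$ is simple.

*Case $\mathfrak{su}(3)$.* For a unit vector $e\in\mathbb C^3$ put $f(e)=v(|e\rangle\langle e|-\frac13)$. This function is bounded and has sum zero over every orthonormal basis. By Gleason's theorem [Gle57], a bounded function of rays in $\mathbb C^3$ with constant sum over orthonormal bases is a Hermitian form. Being continuous and finitely valued, $f$ is constant, hence zero.

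*Case $\mathfrak{so}(5)=\wedge^2\mathbb R^5$.* For orthonormal $u,u',e,n$ put

$$u_\alpha=u\cos\alpha+u'\sin\alpha,\qquad e_\beta=e\cos\beta+n\sin\beta.$$

The elements $A=u_\alpha\wedge e_\beta$ and $B=u_{\alpha+\pi/2}\wedge e_{\beta+\pi/2}$ commute. Expanding them shows that $A+B$ depends only on $\alpha-\beta$, and $A-B$ only on $\alpha+\beta$. Hence $v(A)=P(\alpha-\beta)+Q(\alpha+\beta)$ for some functions $P,Q$, and therefore

$$v(u\wedge e_s)+v(u\wedge e_{-s})=v(u_s\wedge e)+v(u_{-s}\wedge e).\tag{1.2}$$

The right side does not involve $n$. In dimension five, any two choices of $n$ admit a common $u'$. So the left side is independent of $n$.

Fix $u$, and consider the odd, finitely valued function $f(x)=v(u\wedge x)$ on the unit sphere of $u^\perp$. We have shown that $f(x)+f(y)$ depends only on $x+y$. Equivalently,

$$f(x)-f(y)=\Delta(x-y)$$

for an odd, finitely valued function $\Delta$ on the ball of radius 2.

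A right triangle with hypotenuse at most 2 can be translated so that its vertices lie on the sphere. Thus $\Delta(p+q)=\Delta(p)+\Delta(q)$ whenever $p\perp q$ and $|p+q|\le2$. For $|p|\le1$ choose $q\perp p$ with $|q|=|p|$. Then

$$\Delta(2p)=\Delta(p+q)+\Delta(p-q)=2\Delta(p).$$

A nonzero value of $\Delta$ could therefore be halved indefinitely, which is impossible. So $f$ is constant, and being odd it is zero. ∎

### 1.3. An inequality violated by all states

Let $X_l$ be an orthonormal basis of $\mathcal S$. The Casimir operator $C_{\mathcal S}=\sum X_l^2$ acts on $\mathbb H$ as a positive scalar.

**1.3.1. Theorem.** *Suppose $\mathcal G$ has a simple ideal $\mathcal S$ of rank at least two. Then there are a finite family of observables in $\mathcal S$ and a function $F\ge0$ as in (1.1) such that*

$$F(X)=-C_{\mathcal S}.$$

*In particular no state, pure or mixed, is classical.*

*Proof.* Consider the compact space $\Lambda=\prod_{X\in\mathcal S}\operatorname{Spec}X$. To each relation $Z=aX+bY$ with $[X,Y]=0$ attach the locally constant function

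$$\delta(v)=\bigl(v(Z)-av(X)-bv(Y)\bigr)^2,\qquad v\in\Lambda.$$

The common zeros of these functions are the valuations. Put $q(v)=\sum v(X_l)^2$. By Proposition 1.2.1 the open sets $\{\delta>0\}$ cover the compact set $\{q>0\}$, so finitely many of them, say for $\delta_1,\dots,\delta_r$, do.

These functions and $q$ take finitely many values. Hence

$$F=M(\delta_1+\dots+\delta_r)-q\ge0$$

for large $M$. On substituting operators, each $\delta$ becomes zero and $q$ becomes $C_{\mathcal S}$. ∎

**1.3.2. Remark.** For the standard representation of $\mathrm{SU}(n)$ this is the Kochen–Specker theorem [KS67], in the inequality form introduced by Cabello [Cab08]. The passage from Gleason's theorem to a finite set by compactness follows Pitowsky [Pit98]. Functions linear on commutative subalgebras are the *Lie quasi-states* of Entov and Polterovich, who state Gleason's theorem in this language for $\mathfrak u(n)$ [EP09]. The algebra $\mathfrak{so}(5)$ contains no $\mathfrak{su}(3)$, and for it we needed the identity (1.2). The final doubling step is familiar from orthogonally additive functions [Rät85].

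## 2. GHZ state under nearly uniform measurements

This section concerns $N\ge2$ qubits. Spins enter in Section 3.

### 2.1. Statement

Represent points of the Bloch sphere by unit vectors $x=(x_0,x_1)\in\mathbb C^2$, and put

$$w_0=2|x_0|^2,\qquad w_1=2|x_1|^2,\qquad \kappa=2x_0\bar x_1.$$

Let $\mathcal L$ be the real span of $w_0,w_1,\operatorname{Re}\kappa,\operatorname{Im}\kappa$. We write $\mu(f)=\int f\,d\mu$.

A *measurement* is a finitely supported probability measure $\mu$ on the sphere with

$$\mu(w_0)=\mu(w_1)=1,\qquad \mu(\kappa)=0.$$

It describes the POVM with effects $2\mu(\{x\})|x\rangle\langle x|$. The uniform measure $\sigma$ satisfies the same equations.

In the GHZ state $(|0\dots0\rangle+|1\dots1\rangle)/\sqrt2$, measurements $\mu_1,\dots,\mu_N$ have joint distribution $\frac12K\,\mu_1\otimes\dots\otimes\mu_N$, where

$$K=D+2\operatorname{Re}\prod_k\kappa,\qquad D=\prod_kw_0+\prod_kw_1.\tag{2.1}$$

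Here and below the $k$-th factor of a product is evaluated at the outcome of party $k$.

**2.1.1. Theorem.** *For each $N$ there is a weak neighborhood $U$ of $\sigma$ with the following property. For every finite family of measurements $\mu_a\in U$ there are random points $x_{k,a}$, on one probability space, such that $(x_{1,a_1},\dots,x_{N,a_N})$ has distribution $\frac12K\,\mu_{a_1}\otimes\dots\otimes\mu_{a_N}$ for all $a_1,\dots,a_N$.*

An approximate model would be easy to give. The difficulty is exactness, since $K$ has zeros and noise cannot be added near them.

For fixed numbers of settings and outcomes, the tables admitting such a model form a closed polytope. Taking $U$ open and rotating each $\mu_a$ slightly, we may therefore assume that no atom lies at a pole. Off the poles write $x_0/x_1=e^{t+i\theta}$.

### 2.2. Positive factorization

**2.2.1. Lemma.** *There are a finite measure $d\lambda$ and continuous $2\pi$-periodic functions $g_{k,\lambda}$ with values in $[0,1]$ such that*

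$$1+\cos(\varphi_1+\dots+\varphi_N)=\int\prod_kg_{k,\lambda}(\varphi_k)\,d\lambda.\tag{2.2}$$

*Moreover, if the product is restricted to a proper subset of the parties, the integral is constant.*

*Proof.* Say that a periodic function $F$ has *cost at most $M$* if $F(\sum\varphi_k)$ has a representation as on the right of (2.2), with a measure of mass at most $M$. Costs add under countable sums, scale under positive multiples, and multiply under products. They do not increase under $F(\varphi)\mapsto F(l\varphi+\alpha)$, $l\in\mathbb Z$.

For continuous $g\ge0$, the $N$-fold convolution with respect to normalized Haar measure satisfies

$$g^{*N}\Bigl(\sum\varphi_k\Bigr)=\mathbb E\prod g(\varphi_k-\alpha_k),$$

where $(\alpha_k)$ is uniform on the subtorus $\sum\alpha_k=0$. So $g^{*N}$ has cost at most $(\max g)^N$.

*Step 1: positive functions.* Take $g=1+2a\cos\varphi$ with $a>0$ and $(1+2a)^N\le2$. Then $1+2a^N\cos\varphi$ has cost at most 2. By convexity, so does

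$$1+\sum_{l\ge0}u_l\cos(l\varphi+\alpha_l)\qquad\text{whenever }\sum|u_l|\le2a^N.$$

The $C^1$ norm controls the sum of the absolute values of Fourier coefficients. Hence every function sufficiently $C^1$-close to 1 has cost at most 2. Writing $h=(h^{1/m})^m$ with $m$ large, we see that every strictly positive $C^1$ function $h$ has finite cost.

*Step 2: a cutoff.* Take a smooth $g\ge0$ of mean one, supported in $[-\delta/N,\delta/N]$, with $\max g=O(1/\delta)$. Put

$$\chi=g^{*N}*\mathbf 1_{[-2\delta,2\delta]}.$$

Then $\chi=1$ on $[-\delta,\delta]$, $\chi=0$ outside $[-3\delta,3\delta]$, and $\chi'=O(1/\delta)$. The function $1-\chi$ is an integral of translates of $g^{*N}$, so it has finite cost.

*Step 3: the zero.* Put

$$y=\sin^2(\varphi/2),\qquad h=1+\chi\tan^2(\varphi/2),\qquad R=(1-\chi)y^2.$$

Since $\|h-1\|_{C^1}=O(\delta)$, we can fix $\delta$ so that $h$ has cost at most 2. On the support of $1-\chi$, the function $y^2$ agrees with a strictly positive $C^1$ function. So $R$ has finite cost, say at most $M$.

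The identity $y(2\varphi)=4y(1-y)$ gives

$$y(\varphi)=R(\varphi)+\tfrac14h(\varphi)\,y(2\varphi).$$

As $h\le2$, iteration converges and yields

$$y(\varphi)=\sum_{m\ge0}4^{-m}R(2^m\varphi)\prod_{l<m}h(2^l\varphi).$$

The $m$-th term has cost at most $2^{-m}M$. Thus $1+\cos\varphi=2y(\varphi+\pi)$ has finite cost.

Finally, replace $g_{k,\lambda}(\varphi_k)$ by $g_{k,\lambda}(\varphi_k+\alpha_k)$, with $(\alpha_k)$ uniform on $\sum\alpha_k=0$. This preserves (2.2). Any proper subset of the $\alpha_k$ is independent and uniform, which gives the last assertion. ∎

Now put $t=\sum t_k$ and $\theta=\sum\theta_k$. Since $D=2\cosh t\prod\sqrt{w_0w_1}$, we have

$$K=D\,(1+\operatorname{sech}t\,\cos\theta).$$

The function $\operatorname{sech}t$ is the Fourier transform of the even probability density $p(\omega)=\frac12\operatorname{sech}(\pi\omega/2)$. Therefore

$$K=\sum_{Z=0,1}\int\Bigl(\prod_kw_Z\Bigr)\Bigl(1+\cos\sum_k(\theta_k+\omega t_k)\Bigr)p(\omega)\,d\omega.\tag{2.3}$$

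Insert (2.2), and include $Z$ and $\omega$ in $\lambda$. We obtain the following.

**2.2.2. Corollary.** *There are a measure $d\lambda$ of finite mass $M$ and functions $f_{k,\lambda}$, continuous off the poles, such that*

$$K=\int\prod_kf_{k,\lambda}\,d\lambda,\qquad 0\le f_{k,\lambda}\le w_{Z(\lambda)}.\tag{2.4}$$

*For a proper subset $S$ of the parties, $\int\prod_{k\in S}f_{k,\lambda}\,d\lambda$ is a constant multiple of $\prod_Sw_0+\prod_Sw_1$. The functions $D(1\pm\operatorname{sech}t)$ also have representations of the form (2.4).*

The last assertion follows by replacing the $\theta_k$ in (2.3) by constants.

**2.2.3. Remark.** Formula (2.4) is a detection loophole model in the sense of [Pea70, GG99]. Draw $\lambda$ from $d\lambda/M$. Party $k$ outputs $x$ with probability $f_{k,\lambda}(x)\mu(\{x\})$, and otherwise reports a failure. All parties succeed with probability $2/M$, whatever the measurements, and the conditional statistics are exactly quantum.

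Branciard and Gisin [BG11] gave such a model for three parties and equatorial measurements. The idea of mixing the dilated angles $l\varphi$ comes from their work. What remains for us is to remove the failures.

### 2.3. Sectors and balanced functions

Fix an integer $n\ge16N$. Let $\rho_c(\theta)$, $c\in\mathbb Z/n$, be the piecewise linear partition of unity with $\rho_c$ supported in the *sector* $|\theta-2\pi c/n|\le2\pi/n$.

We write $o(1)$ for a quantity tending to zero as $U$ shrinks to $\sigma$, with $N$ and $n$ fixed. If $f$ is bounded and continuous off the poles, then $\mu(f)=\sigma(f)+o(1)$.

**2.3.1. Lemma.** *For $U$ small, every measurement $\mu\in U$ splits as $\mu=\frac1n\sum_c\nu^c$, where*

$$\nu^c=n\rho_c(1+o(1))\,\mu,\qquad \nu^c(\ell)=n\,\sigma(\rho_c\ell)\quad(\ell\in\mathcal L).$$

*In particular $\nu^c\ge0$, the numbers $\nu^c(\ell)$ do not depend on $\mu$, and $\nu^c(w_0)=\nu^c(w_1)=1$.*

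*Proof.* For $c=1,\dots,n-1$ define $\gamma_c=\rho_c\rho_{c+1}\ell_c$, where $\ell_c\in\mathcal L$ solves

$$\mu(\gamma_c\ell)=\sum_{b=1}^c(\sigma-\mu)(\rho_b\ell)\qquad\text{for all }\ell\in\mathcal L.\tag{2.5}$$

The form $\sigma(\rho_c\rho_{c+1}\ell\ell')$ is positive definite on $\mathcal L$, and the right side of (2.5) is $o(1)$. So $\ell_c$ exists and is $o(1)$.

Put $\gamma_0=\gamma_n=0$. Then (2.5) holds for $c=0$ and $c=n$ too, because $\mu$ and $\sigma$ agree on $\mathcal L$. The measures $\nu^c=n(\rho_c+\gamma_c-\gamma_{c-1})\mu$ have the stated properties. ∎

We refine the outcome of $\mu_a$ to a pair $(c,x)$, with $x$ in the support of $\nu_a^c$, and use the following terms.

- A function $f(a,c,x)$ is *balanced* if its total $\sum_c\nu_a^c(f(a,c,\cdot))$ does not depend on $a$.
- A *kernel* is a real function of such triples $(a,c,x)$, one for each party.
- A kernel is *nonsignalling* if it is balanced in the variables of each party.
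- A kernel is *local* if it is an integral, against a positive measure, of products of nonnegative balanced functions.
- A *cell* is a tuple of sectors $\mathbf c=(c_1,\dots,c_N)$. Functions on a sector or a cell are extended by zero.

Local kernels form a convex cone, and Theorem 2.1.1 follows once $K$ is shown to be local. Indeed, normalize each balanced factor to a probability distribution, absorbing its total into the measure. Given the integration variable, sample all outcomes independently, and forget $c$.

By Lemma 2.3.1, functions from $\mathcal L$ restricted to a sector are balanced. So $K$ and $D$ are nonsignalling on each cell. Another balanced function on a sector, with total one, is

$$\beta=w_0w_1/\nu_a^c(w_0w_1).$$

The denominator is $\frac23+o(1)$, and $w_0w_1\le2w_Z$. So for small $U$,

$$0\le\beta\le4w_Z,\qquad Z=0,1.\tag{2.6}$$

For a kernel $Q$ on a cell, let $\|Q\|$ be the infimum of the masses of representations

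$$Q=\int\prod_kq_{k,\lambda}\,d\lambda,\qquad |q_{k,\lambda}|\le w_{Z(\lambda)}.$$

The real functions $q_{k,\lambda}$ may depend on the setting and need not be balanced. This quantity is homogeneous and subadditive.

**2.3.2. Lemma.** *If $Q$ is nonsignalling on a cell and $9^N\|Q\|<\eta$, then $\eta D+Q$ is local on that cell.*

*Proof.* Fix a setting $a^*$. For a function $q$ on sector $c$ put

$$\Pi q=q-\bigl(\nu_a^c(q(a,\cdot))-\nu_{a^*}^c(q(a^*,\cdot))\bigr)\beta.$$

This function is balanced, and $\Pi$ fixes balanced functions. If $|q|\le w_Z$, then $|\Pi q|\le9w_Z$ by (2.6).

Applying $\Pi$ to every party leaves $Q$ unchanged. Hence $Q=\int\prod\Pi q_{k,\lambda}\,d\lambda$, with mass less than $9^{-N}\eta$. For uniformly random signs subject to $\prod\epsilon_k=1$,

$$\prod_k9w_Z+\prod_k\Pi q_{k,\lambda}=\mathbb E\prod_k(9w_Z+\epsilon_k\Pi q_{k,\lambda}),$$

and the right side is local. Integrate this over $\lambda$. What is left of $\eta D$ is a nonnegative combination of $\prod w_0$ and $\prod w_1$, which is also local. ∎

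### 2.4. Proof of Theorem 2.1.1

Below, $C$ denotes constants depending only on $N$. Fix $0<\varepsilon<\pi/(8N)$. Give the cell $\mathbf c$ the phase $\theta_{\mathbf c}=\frac{2\pi}n\sum c_k$. Call the cell *critical* if $\theta_{\mathbf c}$ is at distance less than $\varepsilon$ from $\pi\mathbb Z$, and *regular* otherwise.

We use (2.4) on the critical cells and move the failures into regular cells, where there is room to absorb them.

**2.4.1. Critical cells.** Let $I$ be the set of integers in $[n/(8N),\,n/(4N)]$, so that $|I|\ge n/(16N)$. Fix a critical cell $\mathbf c$, a value of $\lambda$ in (2.4), and shifts $\mathbf s\in I^N$. Give party $k$ the function equal to

$$f_{k,\lambda}\ \text{ on sector }c_k,\qquad \bigl(1-\nu_a^{c_k}(f_{k,\lambda})\bigr)\beta\ \text{ on sector }c_k+s_k.$$

It is nonnegative and has total one, so it is balanced.

Multiply these functions, integrate over $\lambda$, and average over $\mathbf s$. The result is a local kernel which equals $K$ on $\mathbf c$. For each nonempty set $S$ of shifted parties and each $\mathbf s$, there is also a term

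$$R_{\mathbf c,S}=\int\prod_{k\notin S}f_{k,\lambda}\prod_{k\in S}\bigl(1-\nu_{a_k}^{c_k}(f_{k,\lambda})\bigr)\beta\;d\lambda,$$

placed on the cell obtained from $\mathbf c$ by shifting the parties in $S$. These terms have three properties.

(i) $\|R_{\mathbf c,S}\|\le4^NM$, by (2.6).

(ii) The phase is shifted by an amount in $[\pi/(4N),\,\pi/2]$. So the receiving cell has phase at distance at least $\pi/(8N)$ from $\pi\mathbb Z$, and is regular.

(iii) $R_{\mathbf c,S}$ is nonsignalling. To see this, expand the brackets. Apart from its sign and the factors $\beta$, the term indexed by $S'\subset S$ is obtained from

$$\int\prod_{k\in S^c\cup S'}f_{k,\lambda}\,d\lambda$$

by integrating the variables in $S'$ against $\nu_{a_k}^{c_k}$. By Corollary 2.2.2 and (2.1), the displayed function is a linear combination of products of functions from $\mathcal L$. By Lemma 2.3.1 the integration gives a result independent of the settings. So $R_{\mathbf c,S}$ is a linear combination of products of balanced functions.

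Now sum over all critical cells. We obtain a local kernel equal to $K$ on each critical cell, and to a nonsignalling kernel $R_{\mathbf b}$ on each regular cell $\mathbf b$.

To estimate $R_{\mathbf b}$, fix $S$ and all but one of the shifts in $S$. At most $2\varepsilon n/\pi+2$ values of the remaining shift lead back from $\mathbf b$ to a critical cell. They form a fraction at most $32N(\varepsilon+1/n)$ of $I$. Hence, by (i) and (ii),

$$\|R_{\mathbf b}\|\le C(\varepsilon+1/n),\qquad R_{\mathbf b}=0\ \text{ unless }\ |\cos\theta_{\mathbf b}|\le\cos\frac\pi{8N}.\tag{2.7}$$

It remains to prove that $K-R_{\mathbf b}$ is local on every regular cell.

**2.4.2. Regular cells.** Put $\gamma=\cos\theta_{\mathbf b}$. Then $|\gamma|\le\cos\varepsilon$, and

$$K=(1-|\gamma|)D+|\gamma|\,D(1\pm\operatorname{sech}t)+D\operatorname{sech}t\,(\cos\theta-\gamma),\tag{2.8}$$

where the sign is that of $\gamma$.

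The last term of (2.8) has norm at most $C/n$. Indeed, with $\delta_k=\theta_k-2\pi b_k/n$ and $|\delta_k|\le2\pi/n$, it equals

$$\sum_Z\int\operatorname{Re}\Bigl[e^{i\theta_{\mathbf b}}\prod_kw_Ze^{i\omega t_k}\Bigl(\prod_ke^{i\delta_k}-1\Bigr)\Bigr]p(\omega)\,d\omega.$$

Telescope the last bracket into $N$ products, each containing a factor $e^{i\delta_k}-1$. Then split all factors into real and imaginary parts.

For the middle term of (2.8), Corollary 2.2.2 gives

$$D(1\pm\operatorname{sech}t)=\int\prod_kh_{k,\lambda}\,d\lambda,\qquad 0\le h_{k,\lambda}\le w_{Z(\lambda)}.$$

Put

$$e_{k,\lambda}(a)=\max_{a'}\nu_{a'}^{b_k}(h_{k,\lambda})-\nu_a^{b_k}(h_{k,\lambda})\in[0,1].$$

The functions $h_{k,\lambda}+e_{k,\lambda}w_{Z(\lambda)}$ are nonnegative and balanced. So the integral $L_{\mathbf b}$ of their product is local, and

$$\|L_{\mathbf b}-D(1\pm\operatorname{sech}t)\|\le2^N\int\max_{k,a}e_{k,\lambda}(a)\,d\lambda=o(1).$$

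The last step is dominated convergence. Along any sequence of families converging to $\sigma$, the integrand tends to zero for each $\lambda$, by Lemma 2.3.1 and the continuity of $h_{k,\lambda}$ off the poles.

Altogether,

$$K-R_{\mathbf b}=|\gamma|L_{\mathbf b}+(1-|\gamma|)D+Q,\qquad \|Q\|\le\|R_{\mathbf b}\|+C/n+o(1).$$

The kernel $Q$ is nonsignalling, because all the other terms are.

**2.4.3. Choice of parameters.** Take one constant $C$ for the last estimate and for (2.7). First fix $\varepsilon$ so that

$$9^NC\varepsilon<\tfrac12\Bigl(1-\cos\frac\pi{8N}\Bigr).$$

Then choose $n$ large, and finally $U$ small, so that

$$9^N\bigl(2C/n+o(1)\bigr)<\tfrac12(1-\cos\varepsilon).$$

If $R_{\mathbf b}=0$, then $9^N\|Q\|<1-\cos\varepsilon\le1-|\gamma|$. Otherwise (2.7) gives $9^N\|Q\|<1-\cos\frac\pi{8N}\le1-|\gamma|$.

In both cases Lemma 2.3.2 shows that $K-R_{\mathbf b}$ is local. Adding the kernel of n° 2.4.1 proves that $K$ is local. ∎

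## 3. Spin systems

### 3.1. A qubit inside a large spin

Let $\mathbb H_j$ be the spin $j$ representation, of dimension $d=2j+1$. *Time reversal* is the antiunitary operator $\tau|m\rangle=(-1)^{j-m}|-m\rangle$. It commutes with $\mathrm{SU}(2)$, changes the sign of each spin projection, and satisfies $\tau^2=\pm1$.

For an orthonormal pair $\phi_0,\phi_1\in\mathbb H_j$ and $g\in\mathrm{SU}(2)$ put

$$u_m(g)=\bigl(\langle m|g^{-1}|\phi_0\rangle,\ \langle m|g^{-1}|\phi_1\rangle\bigr)\in\mathbb C^2,\qquad \mu_g=\tfrac12\sum_m|u_m(g)|^2\,\delta_{[u_m(g)]},\tag{3.1}$$

where zero vectors are omitted. By orthonormality, $\mu_g$ is a measurement in the sense of n° 2.1. It describes the Stern–Gerlach measurement in the basis $g|m\rangle$, restricted to the plane of $\phi_0,\phi_1$.

**3.1.1. Lemma.** *For every neighborhood $U$ of $\sigma$ and all large $j$, there is an orthonormal pair spanning a $\tau$-invariant plane such that $\mu_g\in U$ for all $g$.*

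*Proof.* We use concentration and a net, as is usual for random subspaces [HLW06].

It suffices to make $\mu_g(f)$ uniformly close to $\sigma(f)$ for finitely many Lipschitz functions $f$. We include a basis of $\mathcal L$ among them. The function $F(u)=\frac12|u|^2f([u])$ satisfies $|F(u)-F(u')|\le C_f(|u|+|u'|)|u-u'|$. So for sequences of vectors, with their $\ell^2$ norms,

$$\Bigl|\sum_mF(u_m)-\sum_mF(u'_m)\Bigr|\le C_f(\|u\|+\|u'\|)\,\|u-u'\|.\tag{3.2}$$

Let $\xi\in\mathbb H_j$ have independent complex Gaussian coordinates of variance $1/d$. Define $v_m(g)$ as in (3.1), using the pair $(\xi,\tau\xi)$. Its second coordinate is $\pm\overline{\langle-m|g^{-1}|\xi\rangle}$.

For fixed $g$, the vectors $v_m(g)$ with $m>0$ are therefore independent, unitarily invariant Gaussian vectors, and $\mathbb EF(v_m)=\sigma(f)/d$. The same holds for $m<0$. The variables $d\,F(v_m)$, including the possible one with $m=0$, have uniformly exponential tails. Apply Bernstein's inequality [Ver18, §2.8] to each half. For every $\eta>0$ there is $c>0$ such that, for large $d$,

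$$\Pr\Bigl(\Bigl|\sum_mF(v_m(g))-\sigma(f)\Bigr|>\eta\Bigr)\le e^{-cd}.$$

Take a union bound over a net in $\mathrm{SU}(2)$ of mesh $d^{-2}$, which has $O(d^6)$ points. The representation is $O(d)$-Lipschitz in $g$, and $|\xi|\le2$ with probability tending to one. By (3.2), passing from the net to arbitrary $g$ costs $O(1/d)$. Hence

$$\sup_g\Bigl|\sum_mF(v_m(g))-\sigma(f)\Bigr|\longrightarrow0\quad\text{in probability}.$$

For $f\in\mathcal L$ this says that the Gram matrix of $(\xi,\tau\xi)$ tends to the identity. Orthonormalizing the pair therefore multiplies all $v_m(g)$ by one matrix tending to the identity. By (3.2), the convergence is preserved. The plane spanned by the pair is $\tau$-invariant. ∎

### 3.2. Completely entangled classical states

**3.2.1. Theorem.** *For every $N\ge2$ there is $j(N)$ such that, whenever $j_1,\dots,j_N\ge j(N)$, the system $\mathbb H_{j_1}\otimes\dots\otimes\mathbb H_{j_N}$ with dynamic group $\mathrm{SU}(2)^N$ has a state $\psi$ with the following properties.*

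1. *It carries one ebit across every bipartition of the particles. In particular it is indecomposable.*
2. *It is completely entangled, so its total variance has the maximal value $\sum j_k(j_k+1)$.*
3. *It is stable: its orbit under $G^c$ is closed and its stabilizer is finite.*
4. *It is classical.*

*Proof.* Take $U$ from Theorem 2.1.1, small enough to contain no measure supported on two points. For each particle choose a pair as in Lemma 3.1.1, and put

$$\psi=\frac1{\sqrt2}\Bigl(\bigotimes_k\phi_0^{(k)}+\bigotimes_k\phi_1^{(k)}\Bigr).$$

Property (1) is clear.

(2) The reduced state of particle $k$ is $P_k/2$, where $P_k$ projects onto the chosen plane. Since $P_k$ commutes with $\tau$, we have $\operatorname{Tr}P_kJ=-\operatorname{Tr}P_kJ=0$ for each spin projection $J$.

(3) By the Kempf–Ness theorem [KN79], a vector on which all observables have zero mean has a closed complex orbit. Suppose $(X+iY)\psi=0$ with $X,Y\in\mathcal G$. By (2),

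$$0=\|X\psi\|^2+\|Y\psi\|^2+\langle\psi|i[X,Y]|\psi\rangle=\|X\psi\|^2+\|Y\psi\|^2.$$

Write $X=\sum X_k$. Taking partial traces in $[X,|\psi\rangle\langle\psi|]=0$ gives $[X_k,P_k]=0$.

If $X_k\ne0$, its spectrum is simple, so the chosen plane is spanned by two of its eigenvectors. The corresponding $\mu_g$ then has only two atoms, contrary to the choice of $U$. Thus $X=0$, and likewise $Y=0$. The stabilizer is an algebraic group with zero Lie algebra, hence finite.

(4) Every observable has the form $X=\sum_kc_kJ^{(k)}_{a_k}$, where $J^{(k)}_a$ is the spin projection of particle $k$ on an axis $a$. Given finitely many observables, orient each axis that occurs once and for all.

By (3.1), the probability of outcomes $m_1,\dots,m_N$ along given axes is

$$\frac12\Bigl|\prod_k(u_{m_k})_0+\prod_k(u_{m_k})_1\Bigr|^2=\frac12K\bigl([u_{m_1}],\dots,[u_{m_N}]\bigr)\prod_k\frac{|u_{m_k}|^2}2.$$

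Theorem 2.1.1 supplies random points $x_{k,a}$. Convert each of them into an outcome $m_{k,a}$ by choosing among the $m$ with $[u_m]=x_{k,a}$, with probabilities proportional to $|u_m|^2$. For every choice of one axis per particle, these outcomes have the quantum distribution.

Assign to $X$ the value $\sum_kc_km_{k,a_k}$. Two observables commute only if their components on each particle are proportional. So a commuting family uses at most one axis per particle, and it receives its quantum joint distribution. ∎

**3.2.2. Corollary.** *Let $\mathcal G$ have rank at least two. The following are equivalent.*

1. *$\mathcal G$ has a simple ideal of rank at least two.*
2. *No irreducible system with algebra $\mathcal G$ has a classical state.*
3. *Conjecture 2.5.6 of [Kly02] holds for every irreducible system with algebra $\mathcal G$.*

*Proof.* Theorem 1.3.1 gives (1)⇒(2), and (2)⇒(3) is immediate. If (1) fails, then $\mathcal G=\mathfrak{su}(2)^N$ with $N\ge2$, and Theorem 3.2.1 refutes (3). ∎

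**3.2.3. Remark.** The classical model is not caused by missing information about the state. Powers of spin projections span all operators on $\mathbb H_j$, by the Poincaré–Birkhoff–Witt and Burnside theorems. So the statistics reproduced by the model determine $\psi$, including its entanglement. The Bell violations guaranteed by [GP92, PR92] require observables outside the dynamic algebra.

## 4. Conclusion

If the dynamic group has a simple factor of higher rank, classical realism fails for every state, whether entangled or not. Otherwise, even maximal total variance, stability, and entanglement across every cut do not force it to fail.

The threshold $j(N)$ and the states of Theorem 3.2.1 are obtained by an existence argument, and we give no numerical bound. Some threshold is necessary, since the conjecture is true when all spins are $1/2$ [PR92, YCZLO12]. The smallest spins admitting a counterexample remain to be determined.

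## References

[Bell86] J. S. Bell, *EPR correlations and EPW distributions*, Ann. New York Acad. Sci. **480** (1986), 263.

[BG11] C. Branciard, N. Gisin, *Quantifying the nonlocality of GHZ quantum correlations by a bounded communication simulation protocol*, Phys. Rev. Lett. **107** (2011), 020401.

[Cab08] A. Cabello, *Experimentally testable state-independent quantum contextuality*, Phys. Rev. Lett. **101** (2008), 210401.

[EP09] M. Entov, L. Polterovich, *Lie quasi-states*, arXiv:0906.4901.

[GG99] N. Gisin, B. Gisin, *A local hidden variable model of quantum correlation exploiting the detection loophole*, Phys. Lett. A **260** (1999), 323.

[Gis91] N. Gisin, *Bell's inequality holds for all non-product states*, Phys. Lett. A **154** (1991), 201.

[Gle57] A. M. Gleason, *Measures on the closed subspaces of a Hilbert space*, J. Math. Mech. **6** (1957), 885.

[GM82] A. Garg, N. D. Mermin, *Bell inequalities with a range of violation that does not diminish as the spin becomes arbitrarily large*, Phys. Rev. Lett. **49** (1982), 901.

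[GP92] N. Gisin, A. Peres, *Maximal violation of Bell's inequality for arbitrarily large spin*, Phys. Lett. A **162** (1992), 15.

[HLW06] P. Hayden, D. Leung, A. Winter, *Aspects of generic entanglement*, Comm. Math. Phys. **265** (2006), 95.

[Kly02] A. A. Klyachko, *Coherent states, entanglement, and geometric invariant theory*, arXiv:quant-ph/0206012.

[KN79] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. **732** (1979), 233.

[KS67] S. Kochen, E. P. Specker, *The problem of hidden variables in quantum mechanics*, J. Math. Mech. **17** (1967), 59.

[Liu26] H. Liu, *Prescribing Bell nonlocality of wild pure states with fixed marginals*, arXiv:2612.31712.

[Pea70] P. Pearle, *Hidden-variable example based upon data rejection*, Phys. Rev. D **2** (1970), 1418.

[Pit98] I. Pitowsky, *Infinite and finite Gleason's theorems and the logic of indeterminacy*, J. Math. Phys. **39** (1998), 218.

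[PR92] S. Popescu, D. Rohrlich, *Generic quantum nonlocality*, Phys. Lett. A **166** (1992), 293.

[Rät85] J. Rätz, *On orthogonally additive mappings*, Aequationes Math. **28** (1985), 35.

[Ver18] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.

[Wer89] R. F. Werner, *Quantum states with Einstein–Podolsky–Rosen correlations admitting a hidden-variable model*, Phys. Rev. A **40** (1989), 4277.

[YCZLO12] S. Yu, Q. Chen, C. Zhang, C. H. Lai, C. H. Oh, *All entangled pure states violate a single Bell's inequality*, arXiv:1205.1179.
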